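\documentclass{article}

\usepackage{amssymb,amsmath}

\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Symp{\mathrm{Symp}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\epsilon{\varepsilon}
\def\qed{\hfill$\square$\smallskip}

\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\medskip\refstepcounter{punct}{\bf\thepunct. #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\Large\bf On nontriviality of Neretin's central extensions\\[3pt]
of groups of symplectomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small We give short proofs that Neretin's central extension of the group of
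symplectomorphisms is nontrivial for surfaces and for tori. They apply to all
surfaces of genus $\ge 2$, compact or not, and to all tori of dimension $\ge 4$.}

\bigskip

\section{Formulation of results}

The extension considered below was introduced in \cite{Ner1}. In \cite{Ner2},
Neretin showed that it does not split for surfaces of genus $\ge3$ and for tori
of dimension $\ge6$. We reprove both theorems, using no statement of those papers.

\punct{Preliminaries. The Berezin cocycle.}
Identify $\R^{2n}$ with $\C^n$ by%
\footnote{The formulas of \cite{Ner2} correspond to $z=x-iy$. This changes only
the sign of the cocycles $c$ and $C$.}
$z=x+iy$, and split $A\in\Sp(2n,\R)$ into its linear and antilinear parts,
$$
Az=\Phi(A)z+\Psi(A)\ov z .
$$
The {\it Berezin cocycle} is
$$
c(A,B)=\operatorname{Im}\operatorname{tr}
\ln\bigl[\Phi(A)^{-1}\Phi(AB)\Phi(B)^{-1}\bigr].
$$
The logarithm is given by its power series at $1$; see Lemma \ref{l:c}.

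\punct{Groups of symplectomorphisms. Notation.}
Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$. We write

--- $dm$ for the measure $\omega^n/n!$;

--- $\Symp(M)$ for the group of smooth symplectomorphisms with compact support;

--- $\Symp_K$ for the subgroup of maps that are the identity outside a given
compact set $K$. With the $C^\infty$-topology, it is a Polish (separable and
completely metrizable) group.

\smallskip

Call a function on $\Symp(M)$ {\it measurable} if its restriction to each
$\Symp_K$ is Borel. Every Borel function on $\Symp(M)$ has this property.

\punct{The central extension.}
A {\it frame} is a Borel family of linear symplectic isomorphisms
$e_m:\R^{2n}\to T_mM$, $m\in M$. Given a frame, put
$g'(m)=e_{g(m)}^{-1}\circ dg_m\circ e_m\in\Sp(2n,\R)$ and
\begin{equation}
C(g,h)=\int_M c\bigl(g'(h(m)),\,h'(m)\bigr)\,dm,\qquad g,h\in\Symp(M).
\label{eq:C}
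\end{equation}
In \cite{Ner2}, the frame comes from a symplectic chart whose image has full
measure. A {\it trivializer} of $C$ is a real function $\Gamma$ such that
\begin{equation}
C(g,h)=\Gamma(gh)-\Gamma(g)-\Gamma(h).
\label{eq:triv}
\end{equation}

\begin{proposition}
\label{pr:frame}
The function $C$ is a $2$-cocycle. The difference of the cocycles given by two
frames has a measurable trivializer.
\end{proposition}

So $C$ defines a central extension of $\Symp(M)$ by $\R$, and any frame may be used
to decide whether it splits, or splits measurably.

\punct{Nontriviality results.}

\begin{theorem}
\label{th:surf}
Let $M$ be a surface of genus $\ge2$, compact or noncompact, with an area form.
Then $C$ has no measurable trivializer on $\Symp(M)$.
\end{theorem}

\begin{theorem}
\label{th:tori}
Let $\T^{2n}=\R^{2n}/\Z^{2n}$ and $n\ge2$. Then $C$ has no trivializer on
$\Symp(\T^{2n})$, nor even on its subgroup $\Sp(2n,\Z)$.
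\end{theorem}

These contain Theorems 1.4 and 1.5 of \cite{Ner2}, respectively.

\punct{Some discussion.}

a) From \cite{Ner2} we keep the general plan for surfaces: compare a hypothetical
trivializer with the explicit one on a planar domain, use the boundedness of $c$
and the symmetries of nonseparating curves, and vary an area. There the plan is
carried out with Dehn twists. It requires the lantern relation, Banyaga's theorem
\cite{Ban}, the contractibility theorems of Smale and Earle--Eells, and asymptotics
of the flux and Calabi homomorphisms on thin twists.

None of these is needed here. We use the flows that shear an annulus and are the
identity near its boundary. Around a nonseparating curve, such a shear is conjugate
to its inverse, and three shears around the boundary of a pair of pants make up a
Hamiltonian flow. The obstruction is the Euler characteristic of the pair of pants.

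b) Reznikov \cite{Rez} defined the same class, up to normalization, by means of
almost complex structures. He detected it on tori of large dimension through
Borel's classes of $\Sp(2n,\Z)$. Kawasaki, Kimura, Maruyama, Matsushita and Mimura
\cite{K1}, \cite{K2} proved that it is nonzero for closed surfaces of genus $\ge2$,
already on the identity component, and for several other closed manifolds. Their
proof goes through Shelukhin's quasimorphism, which is built from the scalar
curvature moment map. It does not treat noncompact surfaces.

c) Evaluating a quasimorphism on shears, once by conjugation and once by a formula,
is an idea that appears in Kawasaki and Kimura \cite{KK}. The planar trivializer
$\Gamma^\circ$ below is a form of Ruelle's invariant \cite{Rue}. Values of such
invariants on autonomous flows were computed by Gambaudo and Ghys \cite{GG} and by
Py \cite{Py}. Lemma \ref{l:mean} combines the classical fact that a function of mean
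zero is a sum of Poisson brackets (cf. \cite{Cal}) with the Lie--Trotter formula
for commutators.

d) The assertion about $\Sp(2n,\Z)$ is classical, also for $n=2$; cf. Meyer
\cite{Mey}. As in \cite{Ner2}, our proof sets unipotent matrices against torsion
in $\SL(2,\Z)$. We work with a single character, so no holomorphic representations
are needed.

\punct{Structure of the paper.}
Section 2 recalls the standard properties of $c$ and proves Proposition
\ref{pr:frame}. Section 3 deals with surfaces and Section 4 with tori; these two
sections are independent.

\section{Properties of the cocycles}

\punct{The cocycle $c$.}
Put $\delta(A)=\det\Phi(A)/|\det\Phi(A)|$.

\begin{lemma}
\label{l:c}
The functions $\delta$ and $c$ are well defined and continuous. We have $c(A,B)=0$
whenever $\Psi(A)=0$ or $\Psi(B)=0$, and
\begin{equation}
|c(A,B)|<\frac{n\pi}2,\qquad
e^{ic(A,B)}=\frac{\delta(AB)}{\delta(A)\delta(B)}.
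\label{eq:exp}
\end{equation}
\end{lemma}

{\sc Proof.} A symplectic matrix satisfies
$\Phi\Phi^*-\Psi\Psi^*=1=\Phi^*\Phi-\Psi^t\ov\Psi$. So $\Phi$ is invertible, and
$\Phi^{-1}\Psi$ and $\ov\Psi\Phi^{-1}$ have norms $<1$. Therefore
$$
\Phi(A)^{-1}\Phi(AB)\Phi(B)^{-1}=1+Z,\qquad
Z=\Phi(A)^{-1}\Psi(A)\,\ov{\Psi(B)}\,\Phi(B)^{-1},
$$
with $\|Z\|<1$. Thus $c(A,B)=\sum\arg(1+\lambda_j)$, where $\lambda_j$ are the
eigenvalues of $Z$ and each argument lies in $(-\pi/2,\pi/2)$. All the assertions
follow. \qed

In particular, the integrand in (\ref{eq:C}) is bounded and vanishes outside the
support of $h$. Hence
\begin{equation}
C\ \text{is bounded on}\ \Symp_K\times\Symp_K\ \text{for each compact}\ K.
\label{eq:bdd}
\end{equation}
We also use the following obvious rule.

\smallskip

$(*)$ {\it Two continuous real functions on a connected space that agree modulo
$2\pi$, and are equal at one point, coincide.}

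\punct{Proof of Proposition \ref{pr:frame}.}
By (\ref{eq:exp}) and $(*)$,
$$
c(A_1,A_2)+c(A_1A_2,A_3)=c(A_1,A_2A_3)+c(A_2,A_3).
$$
Integrating, with the chain rule and the invariance of $dm$, gives the same
identity for $C$.

Let $e_mR(m)$ be a second frame and $\wt C$ its cocycle. In this frame $g'(m)$
becomes $R(g(m))^{-1}g'(m)R(m)$. For symplectic matrices $A,R,R'$ put
$$
b(A;R,R')=c(A,R)-c(R',R'^{-1}AR),\qquad\text{so that}\quad
e^{ib}=\frac{\delta(R'^{-1}AR)\,\delta(R')}{\delta(A)\,\delta(R)} .
$$
Again by (\ref{eq:exp}) and $(*)$,
\begin{multline*}
c(R_2^{-1}AR_1,\,R_1^{-1}BR_0)-c(A,B)\\
=b(AB;R_0,R_2)-b(A;R_1,R_2)-b(B;R_0,R_1).
\end{multline*}
Take $A=g'(h(m))$ and $B=h'(m)$, let $R_0,R_1,R_2$ be the values of $R$ at
$m$, $h(m)$, $gh(m)$, and integrate. We find that
$$
g\mapsto\int_M b\bigl(g'(m);R(m),R(g(m))\bigr)\,dm
$$
is a trivializer of $\wt C-C$. Its integrand is bounded, vanishes outside the
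support of $g$, and is Borel in $(g,m)$. So this trivializer is measurable. \qed

\section{Surfaces}

In this section $n=1$. Thus $\Phi$ and $\Psi$ are numbers with $|\Psi|<|\Phi|$,
and $dm=\omega$. We quote two general theorems.

\smallskip

--- (Moser \cite{Mos}.) Suppose that two area forms on a connected surface define
the same orientation, and that their difference has compact support and zero
integral. Then a compactly supported diffeomorphism carries one to the other.

--- (Banach; see \cite{Kec}, Theorem 9.10.) A Borel homomorphism from a Polish group
to $\R$ is continuous.

\smallskip

The Hamiltonian field $X_F$ and the Poisson bracket are defined by
$\omega(X_F,\cdot)=dF$ and $\{F,G\}\,\omega=dF\wedge dG$. The flow of $X_F$ is
denoted by $\phi_F^t$.

\punct{A homomorphism attached to a pair of pants.}
The surface $M$ contains a subsurface of genus 2 with one boundary circle. This
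subsurface is obtained by gluing two pairs of pants along their three boundary
circles and deleting a disk from the second one. Let $V$ be the interior of the
first one. {\it None of the three boundary circles of $V$ separates $M$.}

Identify $\ov V$, by an orientation preserving diffeomorphism, with a round disk
in $\R^2$ with two round holes. There $\omega=\rho\,dx\wedge dy$ with $\rho>0$.
Choose the frame to be $\rho^{-1/2}(\partial_x,\partial_y)$ on $V$, and arbitrary
elsewhere.

Let $g\in\Symp(V)\subset\Symp(M)$. Extend $g$ by the identity, and $g'$ by the unit
matrix, from $V$ to $\R^2$. Since $\R^2$ is simply connected, $\Phi(g')$ has a unique
continuous argument $\theta_g:\R^2\to\R$ that vanishes near infinity. By
(\ref{eq:exp}) and $(*)$,
$$
c(g'\circ h,\,h')=\theta_{gh}-\theta_g\circ h-\theta_h .
$$
Hence
$$
\Gamma^\circ(g)=\int_V\theta_g\,\omega
$$
is a trivializer of $C$ on $\Symp(V)$. If $K\subset V$ is compact and
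$g,h\in\Symp_K$ are close, then $\theta_h-\theta_g$ is the principal argument of
$\Phi(h')/\Phi(g')$. So $\theta_g$ (in the uniform norm) and $\Gamma^\circ(g)$
depend continuously on $g\in\Symp_K$.

Suppose now that $C$ has a measurable trivializer $\Gamma$ on $\Symp(M)$. Then
$$
u=\Gamma-\Gamma^\circ:\ \Symp(V)\to\R
$$
is a measurable homomorphism. We will compute it on one element in two ways.

\punct{Values of $u$ on shears.}
\label{ss:shear}
Let $a\subset V$ be a round circle, concentric with one of the boundary circles and
close to it. Put $w=1$ if that boundary circle is the outer one, and $w=-1$
otherwise. In polar coordinates $(r,\varphi)$ in which $a=\{r=r_0\}$, set
$$
q=\frac{w\varphi}{2\pi}\in\R/\Z,\qquad p=-2\pi w\int_{r_0}^r\rho\,r\,dr .
$$
Then $\omega=dq\wedge dp$ near $a$, and $p$ increases as we move away from the
boundary. Fix a small $\epsilon>0$, and let $U=\{|p|\le\epsilon\}$ be the
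corresponding {\it collar} of $a$.

Take a smooth nondecreasing function $\nu$ with even derivative, such that
$\nu(p)=0$ for $p\le-\epsilon/2$ and $\nu(p)=1$ for $p\ge\epsilon/2$. The {\it shear}
around $a$ is the flow
$$
f^t(q,p)=\bigl(q+t\nu'(p),\,p\bigr),
$$
extended by the identity outside $U$. On $U$ its Hamiltonian is $\nu(p)$.

\begin{lemma}
\label{l:shear}
$u(f^t)=-2\pi wt$ for all $t\in\R$.
\end{lemma}

{\sc Proof.} Below, $O(1)$ denotes a quantity bounded uniformly in all variables.

\smallskip

{\it First, $\Gamma(f^t)=O(1)$.} Since $a$ does not separate $M$, the collar $U$ lies
in an embedded torus with a hole. Identify this torus with $\R^2/\Z^2$ minus a small
disk centered at $(\frac12,\frac12)$, so that $q,p$ are the standard coordinates near
$U$. The map $(q,p)\mapsto(-q,-p)$ rotates the boundary of the hole by $\pi$. Undoing
this rotation near that boundary, we get a compactly supported, orientation
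preserving diffeomorphism $\sigma_0$ of $M$. The form $\sigma_0^*\omega-\omega$ has
zero integral and compact support in the connected surface $M\setminus U$. By Moser's
theorem, we can correct $\sigma_0$ there and obtain $\sigma\in\Symp(M)$ with
$$
\sigma(q,p)=(-q,-p)\quad\text{on }U .
$$
Since $\nu'$ is even, $\sigma f^t\sigma^{-1}=f^{-t}$, that is, $f^t\sigma f^t=\sigma$.
Applying (\ref{eq:triv}) twice gives
$$
2\Gamma(f^t)=-C(f^t,\sigma)-C(f^t\sigma,f^t),
$$
which is bounded by (\ref{eq:bdd}).

\smallskip

{\it Second, $\Gamma^\circ(f^t)=2\pi wt+O(1)$.} Let $\zeta(q,p)\in\C\setminus\{0\}$ be
the vector $\partial_q$ written in our frame. It is tangent to the round circle $a$,
so it makes $w$ turns as $q$ increases by $1$. Hence, on the strip
$\R\times[-\epsilon,\epsilon]$ covering $U$, a continuous argument of $\zeta$ is
$2\pi wq+O(1)$.

The shear preserves $\partial_q$. So for $m\in U$ we have
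$$
\zeta(f^t(m))=\Phi\,\zeta(m)+\Psi\,\ov{\zeta(m)},
$$
where $\Phi,\Psi$ are the parts of $(f^t)'(m)$. As $|\Psi|<|\Phi|$, the ratio
$\zeta(f^t(m))/(\Phi\,\zeta(m))$ stays in the right half-plane for all $t$. Therefore
$\theta_{f^t}(m)$ differs by less than $\pi/2$ from the increment of $\arg\zeta$
along the orbit from $m$ to $f^t(m)$. This gives
$$
\theta_{f^t}=2\pi wt\,\nu'(p)+O(1)\quad\text{on }U .
$$
Outside $U$ we have $\theta_{f^t}=0$, by continuity in $t$. Now integrate, using
$\int_U\nu'(p)\,dq\,dp=1$.

\smallskip

Thus $Nu(f^t)=u(f^{Nt})=-2\pi wNt+O(1)$ for every integer $N$. Divide by $N$ and let
$N\to\infty$. \qed

\punct{Values of $u$ on Hamiltonians of mean zero.}

\begin{lemma}
\label{l:mean}
If $H\in C_c^\infty(V)$ and $\int H\omega=0$, then $u(\phi_H^1)=0$.
\end{lemma}

{\sc Proof.} Since $V$ is connected, the form $H\omega$ has a primitive
$F_1\,dx+F_2\,dy$ with $F_1,F_2\in C^\infty_c(V)$. Let $G_1,G_2\in C_c^\infty(V)$
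agree with $x,y$ near the supports of $F_1,F_2$. Then
$$
H=\{F_1,G_1\}+\{F_2,G_2\}.
$$
Let $K\subset V$ be a compact set containing the supports of all these functions.
Writing $[g,h]=ghg^{-1}h^{-1}$, put
$$
k_t=[\phi_{F_1}^t,\phi_{G_1}^t]\,[\phi_{F_2}^t,\phi_{G_2}^t]\in\Symp_K .
$$
Then $u(k_t)=0$. The usual expansion of a commutator of flows gives
$k_t(m)=m+t^2X_H(m)+O(t^3)$. So the velocity field of the isotopy $k_t$ is
$2t(X_H+tZ_t)$, with $Z_t(m)$ smooth in $(t,m)$, and the velocity field of
$\tau\mapsto k_{\sqrt\tau}$ is $X_H+\sqrt\tau\,Z_{\sqrt\tau}$.

Run the latter isotopy over $0\le\tau\le1/N$, and repeat it $N$ times. This presents
$(k_{1/\sqrt N})^N$ as the time-one map of a field that is piecewise continuous in
time and differs from $X_H$ by $O(N^{-1/2})$ in every $C^j$-norm. Solutions of
differential equations, together with their derivatives in the initial point, depend
continuously on the field. Hence
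$$
(k_{1/\sqrt N})^N\to\phi_H^1\quad\text{in }\Symp_K .
$$
By Banach's theorem, $u$ is continuous on $\Symp_K$. So $u(\phi^1_H)=0$. \qed

\punct{Proof of Theorem \ref{th:surf}.}
Take three circles as in \ref{ss:shear}, one for each boundary circle of $V$. Let
$H_1$ be equal to $\nu(p)$ on their collars, to $1$ on the pair of pants enclosed
by the collars, and to $0$ elsewhere. Its flow is the product of three shears with
disjoint supports. By Lemma \ref{l:shear},
$$
u(\phi^t_{H_1})=-2\pi t\,(1-1-1)=2\pi t .
$$
Define $H_2$ in the same way, using three circles whose collars lie between the
previous collars and the boundary of $V$. Again $u(\phi^t_{H_2})=2\pi t$. But the
integrals $I_j=\int H_j\,\omega$ satisfy $I_1<I_2$.

The function $H=I_2H_1-I_1H_2$ has zero integral. The six collars are disjoint, so
$\phi_H^1=\phi_{H_1}^{I_2}\,\phi_{H_2}^{-I_1}$. By Lemma \ref{l:mean},
$$
0=u(\phi^1_H)=2\pi(I_2-I_1)>0 .
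$$
This contradiction proves the theorem. \qed

{\sc Remark.} Measurability of $\Gamma$ was used only in the last line of the proof
of Lemma \ref{l:mean}. One can drop it at the cost of quoting Banyaga's theorem
\cite{Ban}: in the group of compactly supported Hamiltonian diffeomorphisms of $V$,
the kernel of the Calabi homomorphism is perfect. This kernel contains $\phi^1_H$,
so every homomorphism to $\R$ vanishes on $\phi_H^1$. Hence, in genus $\ge2$, the
cocycle $C$ has no trivializer at all.

\section{Tori}

\punct{Reduction to a character.}
Use the constant frame on $\T^{2n}$. The torus has volume $1$, so $C$ coincides
with $c$ on $\Sp(2n,\Z)$. Suppose that $\gamma$ is a trivializer on this group. By
(\ref{eq:exp}),
$$
\chi(A)=\delta(A)\,e^{-i\gamma(A)}
$$
is a homomorphism $\Sp(2n,\Z)\to\C^*$.

Let $\SL(2,\Z)\subset\Sp(2n,\Z)$ act on the coordinates $x_1,y_1$ and fix the
others, and put
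$$
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$
The map $S$ multiplies $z_1$ by $i$. Its powers have $\Psi=0$, so $c$ vanishes on
the cyclic group of order $4$ that it generates. On this group $\gamma$ is a
homomorphism to $\R$, hence zero. Therefore $\chi(S)=\delta(S)=i$.

\punct{Proof of Theorem \ref{th:tori}.}
For a column $v\in\Z^n$, put
$$
T_v=\begin{pmatrix}1&vv^t\\0&1\end{pmatrix}\in\Sp(2n,\Z).
$$
For $L\in\GL(n,\Z)$, conjugation by $\operatorname{diag}(L,(L^t)^{-1})$ takes $T_v$
to $T_{Lv}$. Let $v_1,v_2$ be the first two basis vectors; here we use $n\ge2$. All
four matrices in the parallelogram identity
$$
T_{v_1+v_2}\,T_{v_1-v_2}=T_{v_1}^2\,T_{v_2}^2
$$
are conjugate to $T_{v_1}=T$. Hence $\chi(T)^2=\chi(T)^4$, and $\chi(T)=\pm1$. The
relation $(ST)^3=S^2$ now gives $\chi(S)=\chi(T)^{-3}=\pm1$, whereas $\chi(S)=i$.
This is a contradiction. \qed

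\begin{thebibliography}{99}

\bibitem{Ban} A. Banyaga, {\it Sur la structure du groupe des diff\'eomorphismes qui
pr\'eservent une forme symplectique}, Comment. Math. Helv. 53 (1978), 174--227.

\bibitem{Cal} E. Calabi, {\it On the group of automorphisms of a symplectic manifold},
in: Problems in Analysis, Princeton Univ. Press, 1970, 1--26.

\bibitem{GG} J.-M. Gambaudo, \'E. Ghys, {\it Enlacements asymptotiques},
Topology 36 (1997), 1355--1379.

\bibitem{KK} M. Kawasaki, M. Kimura, {\it $\hat G$-invariant quasimorphisms and
symplectic geometry of surfaces}, arXiv:1911.10855.

\bibitem{K1} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita, M. Mimura,
{\it Non-extendability of Shelukhin's quasimorphism and non-triviality of Reznikov's
class}, arXiv:2503.09455.

\bibitem{K2} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita, M. Mimura,
{\it Flux homomorphism and bilinear form constructed from Shelukhin's quasimorphism},
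arXiv:2503.10283.

\bibitem{Kec} A. S. Kechris, {\it Classical descriptive set theory}, Springer, 1995.

\bibitem{Mey} W. Meyer, {\it Die Signatur von Fl\"achenb\"undeln},
Math. Ann. 201 (1973), 239--264.

\bibitem{Mos} J. Moser, {\it On the volume elements on a manifold},
Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{Ner1} Yu. A. Neretin, {\it Notes on affine isometric actions of discrete
groups}, arXiv:dg-ga/9712009.

\bibitem{Ner2} Yu. A. Neretin, {\it Central extensions of groups of
symplectomorphisms}, arXiv:math/0406213.

\bibitem{Py} P. Py, {\it Quasi-morphismes et invariant de Calabi},
Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 177--195.

\bibitem{Rez} A. Reznikov, {\it Continuous cohomology of the group of
volume-preserving and symplectic diffeomorphisms, measurable transfer and higher
asymptotic cycles}, Selecta Math. 5 (1999), 181--198.

\bibitem{Rue} D. Ruelle, {\it Rotation numbers for diffeomorphisms and flows},
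Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985), 109--115.

\end{thebibliography}

\end{document}
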